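\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{Dom}}

\title{Infinite conjugacy classes in HNN extensions,\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stalder's sufficient condition for an HNN extension to have infinite
conjugacy classes. It works directly from the defining presentation, and uses neither Britton's
lemma nor the Bass--Serre tree.
\end{abstract}

\section*{Introduction}

Since Murray and von Neumann \cite{MvN}, it has been known that the von Neumann algebra of a group
is a factor of type $II_1$ exactly when the group has \emph{infinite conjugacy classes} (is ICC).
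It is therefore useful to be able to recognize this property in groups given by standard
constructions. For HNN extensions, Stalder proved the following criterion
\cite[Th\'eor\`eme 0.1]{Sta}, in which $G^*$ stands for $G\setminus\{1\}$.

\begin{Thm}[Stalder]\label{main}
Let $\Gamma=HNN(\Lambda,H,K,\phi)$, where $H\neq\Lambda$ or $K\neq\Lambda$. Assume that, in each
finite conjugacy class of $\Lambda$ lying in $(H\cap K)^*$, some element is fixed by none of the
iterates $\phi^j$, $j\geqslant 1$. Then $\Gamma$ is ICC.

The assumption holds in particular when one of $\Lambda$, $H$, $K$, $H\cap K$ is ICC, and when no
iterate $\phi^j$ has a non-trivial fixed point.
\end{Thm}

The difficulty is to show that the finite conjugacy classes of $\Gamma$ lie in $H\cap K$. Stalder
does this with Britton's lemma, building infinitely many conjugates of a reduced word in each of
five cases \cite[Lemme 2.1]{Sta}. An argument of Robertson
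\cite[Lemme 2.7 and Proposition 2.8]{Sta}, stated for faithful actions on trees, can be adapted to
the same purpose. It needs the Bass--Serre tree, and treats elliptic and hyperbolic automorphisms
separately. De Cornulier \cite{Cor} later characterized the ICC amalgams and HNN extensions by
geometric methods; see also \cite[Proposition 5.12]{Pre}.

Our aim is to prove Theorem \ref{main} without the structure theory of HNN extensions. We let
$\Gamma$ act on $\Gamma\times\Z$, the second coordinate serving as a counter, and we read the
counter on the two sides of one conjugacy relation. This gives a single identity, equation
\eqref{key} below, which replaces the normal form theorem and the case analysis together.

The ingredients have predecessors. The counter is one coefficient of the derivation
$\Gamma\to\Z[\Gamma/H]$ induced by Fox's derivative with respect to the stable letter \cite{Fox}.
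Derivations of this kind are a classical way to see that the Bass--Serre graph has no circuit
\cite[Chapter I]{DD}. The idea of using a uniform bound on the elements of a finite class is in
Robertson's argument, and our last step, on the iterates of $\phi$, is a variant of
\cite[Lemme 2.2]{Sta}. What we contribute is the proof of Lemma \ref{finite}. None of these earlier
results is assumed.

\paragraph{Structure of the article} Section \ref{prelim} fixes the terminology. Section \ref{icc}
contains the proof of Theorem \ref{main}, followed by two remarks and an example.

\section{Preliminaries}\label{prelim}

\paragraph{Infinite conjugacy classes} A group is \emph{ICC} if it is infinite and $\{1\}$ is its
only finite conjugacy class.

\paragraph{HNN extensions} Given an isomorphism $\phi:H\to K$ between subgroups of a group
$\Lambda$, we put
$$
\Gamma=HNN(\Lambda,H,K,\phi)=\langle\,\Lambda,t \mid ht=t\phi(h)\ \text{ for all } h\in H\,\rangle .
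$$
To define a right action of $\Gamma$ on a set, it is thus enough to give a right action of
$\Lambda$ and a permutation $t$ such that $ht$ and $t\phi(h)$ act in the same way for all $h\in H$.
As usual, $\Lambda$ is identified with its image in $\Gamma$.\footnote{The map $\Lambda\to\Gamma$
is injective \cite{HNN}, and the standard permutation proof of this needs no normal form. Let $I$ be
an infinite set with $|I|\geqslant|\Lambda|$, and let $\Lambda$ act freely on $\Lambda\times I$ by
right multiplication. Both $H$ and $K$ have $|I|$ orbits; choose representatives $(x_i)_{i\in I}$
and $(y_i)_{i\in I}$ for them. Letting $t$ act by $x_ih\mapsto y_i\phi(h)$ extends this faithful
action of $\Lambda$ to $\Gamma$.}
Replacing $t$ by $t^{-1}$ exchanges $H$ and $K$, and turns $\phi$ into $\phi^{-1}$.

The iterate $\phi^j$ is the $j$-fold composite of $\phi$. It is defined at $h$ when
$h,\phi(h),\ldots,\phi^{j-1}(h)$ all lie in $H$, and an element outside its domain does not count
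as a fixed point.

\paragraph{Words and height} A \emph{word} is any finite sequence of \emph{letters}, a letter being
$t$, $t^{-1}$ or an element of $\Lambda$. The \emph{height} is the homomorphism $\chi:\Gamma\to\Z$
with $\chi(t)=1$ and $\chi(\Lambda)=0$. It is onto, so $\Gamma$ is infinite.

\section{Infinite conjugacy classes}\label{icc}

Throughout this section, $\Gamma=HNN(\Lambda,H,K,\phi)$, and $\one_H:\Gamma\to\{0,1\}$ is the
indicator function of $H$.

\begin{Lem}\label{action}
There is a right action of $\Gamma$ on $\Gamma\times\Z$ such that
$$
(x,n)\cdot\lambda=(x\lambda,\,n)\quad(\lambda\in\Lambda),\qquad
(x,n)\cdot t=\big(xt,\,n+\one_H(x)\big).
$$
\end{Lem}

\begin{proof}
The first formula is an action of $\Lambda$. The second is a permutation, with inverse
$(x,n)\mapsto\big(xt^{-1},\,n-\one_H(xt^{-1})\big)$. For $h\in H$ we have $\one_H(xh)=\one_H(x)$, so
$ht$ and $t\phi(h)$ both send $(x,n)$ to $\big(xht,\,n+\one_H(x)\big)$.
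\end{proof}

Call $x$ the \emph{position} and $n$ the \emph{counter}. A letter can change the counter only if
the position just before it or just after it lies in $H$, and so has height $0$. Hence, when a word
is applied letter by letter, \emph{the counter is constant as long as the position stays at
positive height}.

\begin{Lem}\label{finite}
If $H\neq\Lambda$, then every finite conjugacy class $C$ of $\Gamma$ is contained in $H$.
\end{Lem}

\begin{proof}
Replacing $C$ by $C^{-1}$ if necessary, we may assume that $\chi\geqslant 0$ on $C$. Choose $j$ such
that every element of $C$ is given by a word with fewer than $j$ letters $t^{\pm1}$. Fix
$\gamma\in C$ and write $(1,0)\cdot\gamma=(\gamma,r)$.

For each $\lambda\in\Lambda$ there is $\gamma'\in C$ with $\gamma\lambda t^j=\lambda t^j\gamma'$.
Apply the two sides to $(1,0)$. We first reach
$$
(1,0)\cdot\gamma\lambda t=\big(\gamma\lambda t,\ r+\one_H(\gamma\lambda)\big)
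\qquad\text{and}\qquad
(1,0)\cdot\lambda t=\big(\lambda t,\ \one_H(\lambda)\big),
$$
and both positions have positive height. The remaining words, $t^{j-1}$ and $t^{j-1}\gamma'$, keep
the height positive: the first only raises it, while the second raises it to $j$ and then lowers it
fewer than $j$ times. So neither counter changes again, and
\begin{equation}\label{key}
r+\one_H(\gamma\lambda)=\one_H(\lambda)\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
Taking $\lambda\notin H$ gives $r\leqslant 0$. Taking $\lambda=1$ then gives
$\one_H(\gamma)=1-r\geqslant 1$, that is, $\gamma\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $C\neq\{1\}$ is a finite conjugacy class of $\Gamma$. By Lemma \ref{finite}, applied
with $t^{-1}$ in place of $t$ if $H=\Lambda$, it lies in $H$ or in $K$. Since $t^{-1}Ct=C$ and
$t^{-1}Ht=K$, it lies in both. Thus $\phi$ restricts to the permutation $c\mapsto t^{-1}ct$ of the
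finite set $C$, and some iterate $\phi^j$ with $j\geqslant1$ fixes $C$ pointwise. The
$\Lambda$-conjugacy class of any element of $C$ is then a finite class in $(H\cap K)^*$ made of
fixed points of $\phi^j$, contrary to the assumption. Hence $\Gamma$ is ICC.

As for the particular cases, let $L$ be one of $\Lambda$, $H$, $K$, $H\cap K$. A finite
$\Lambda$-conjugacy class in $(H\cap K)^*$ is a non-empty finite subset of $L^*$ stable under
conjugation by $L$. If $L$ is ICC there is no such subset, and the assumption holds vacuously. If no
$\phi^j$ has a non-trivial fixed point, it holds trivially.
\end{proof}

\begin{Rem}
The proof also gives a necessary and sufficient condition, which is a form of de Cornulier's
characterization \cite{Cor}. If $H\neq\Lambda$ or $K\neq\Lambda$, then $\Gamma$ is ICC if and only if
no non-empty finite subset of $(H\cap K)^*$ is stable both under $\phi$ and under conjugation by
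$\Lambda$. Indeed, we have just seen that a finite class $C\neq\{1\}$ is such a subset. Conversely,
such a subset is permuted by $\phi$, so it is normalized by $t$ and by $\Lambda$, and is therefore a
union of finite conjugacy classes of $\Gamma$.
\end{Rem}

\begin{Rem}
In geometric language, the counter records the signed number of times a path in the Bass--Serre
tree crosses the edge from $\Lambda$ to $t\Lambda$. The ray $(\lambda t^i\Lambda)_{i\geqslant0}$
crosses this edge when $\lambda=1$ and avoids it when $\lambda\notin H$, and \eqref{key} compares
these two rays. The proof never needs to know that this graph is a tree.
\end{Rem}

We end by recovering \cite[Exemple 2.4]{Sta}.

\begin{Ex}
For non-zero integers $m$ and $n$, the Baumslag--Solitar group
$BS(m,n)=\langle\, b,t\mid t^{-1}b^nt=b^m\,\rangle$ is ICC exactly when $|m|\neq|n|$.
\end{Ex}

\begin{proof}
Here $\Lambda=\Z$, $H=n\Z$, $K=m\Z$, and $\phi^j$ is multiplication by $(m/n)^j$ on its domain. If
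$|m|\neq|n|$, then one of $H$, $K$ is proper and no $\phi^j$ fixes a non-zero integer, so Theorem
\ref{main} applies. If $|m|=|n|$, the set $\{b^n,b^{-n}\}$ is normalized by $b$ and by $t$.
\end{proof}

\end{document}
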